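# Group Key Agreement over Fading Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender wishes to share one secret key with $K$ receivers, using a fading broadcast channel and unlimited public discussion. The receivers' channel gains are public, while the eavesdropper's are known only to her. The capacity is known for $K=1$.

For Rayleigh fading we determine the degrees of freedom for every $K$ and every allocation of antennas. They equal the value of a finite linear program. With $N$ antennas at the sender, $m\le N$ at each of $K\ge N$ receivers and $m_e\le N$ at the eavesdropper, the value is $m(1-m_e/N)$. The usual upper bound $\min\{m,N-m_e\}$ is therefore not tight in general.

For single-antenna terminals the usual bound is nearly tight. We attain it to within $5.3$ bits per complex symbol, for all fading distributions, all powers and all $K$.

## I. Introduction

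A wireless service that encrypts its traffic for a group of subscribers must first give them a common key. The subscribers usually have a return link, which can be authenticated but is open to any listener. It is natural to ask how fast a key can be generated from the radio channel with the help of this link, and how the answer depends on the size of the group.

Maurer [13] and Ahlswede and Csiszár [1] solved the problem for one receiver whose noise is independent of the eavesdropper's. The capacity is $\max I(X;Y|Z)$, which Wong, Wong and Shea [19] evaluated for multi-antenna fading channels. Csiszár and Narayan [5] solved the problem for many receivers when the eavesdropper has no observation beyond what is made public. When she has her own channel output, the multi-receiver problem is open, and only bounds are known in general [5], [8].

The standard upper bound for wireless models is the capacity of the worst receiver taken alone. We call it the *pairwise bound*. Siavoshani, Mishra, Fragouli and Diggavi [17] showed that it is tight for erasure channels and their linear deterministic extension. For single-antenna Gaussian channels they matched it in degrees of freedom, in a regime of high power and widely separated gains. For channels given by random matrices over a large finite field, Siavoshani and Fragouli [16] obtained bounds that meet for one receiver. We know of no matching bounds for multi-antenna fading channels with several receivers, even in degrees of freedom.

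In the present work we settle the degrees-of-freedom problem for fast Rayleigh fading. We also replace the asymptotic statement of [17] by a universal additive gap. The exact capacity at finite power remains open.

Our schemes rest on an idea of Khisti, Tchamkerten and Wornell [11], who studied secure multicasting without public discussion. They sort the channel uses by the joint state of all the receivers. Within each class the receivers see fixed channels while the eavesdropper still fades. The message is encoded independently in each class, and each receiver decodes from only those classes in which it has an advantage.

With a public channel, this sorting can be done after transmission. We use it to apply one linear transform across the channel uses of a class. The transform commutes with every receiver's channel but not with the eavesdropper's. For single-antenna channels we apply the independent encoding to each binary digit of the input.

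Several other ideas are borrowed. Grouping channel uses by state also underlies ergodic alignment [15], and binary expansions for fading broadcast appear in [18]. Khisti [10] achieved $1-1/N$ degrees of freedom on a compound wiretap channel by aligning noise with the help of transmitter channel knowledge. Our converse uses the aligned-images estimate of Davoodi and Jafar [6] and a Brascamp–Lieb inequality [3], [12]. Its main step, which extracts the part of the input that the eavesdropper can decode, is similar in spirit to the density-restoring partitions of [9].

We use the following notation. Logarithms are to base 2, $\{v\}^+=\max\{0,v\}$, and $h_b$ is the binary entropy function. Channel matrices are in boldface. The letter $k$ indexes receivers and $t$ indexes time, and $X^n=(X(1),\dots,X(n))$. The vector $[x]$ is obtained by rounding the real and imaginary parts of $x$ to the nearest integers.

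## II. Channel Model

The sender has $N$ antennas, receiver $k$ has $m_k\le N$ antennas, and the eavesdropper has $m_e\ge1$ antennas. The outputs are

$$Y_k(t)=\mathbf H_k(t)X(t)+\xi_k(t),\qquad Z(t)=\mathbf G(t)X(t)+\xi_e(t).$$

The noise vectors are independent and $\mathcal{CN}(0,I)$. The tuples $\mathbf H(t)=(\mathbf H_1(t),\dots,\mathbf H_K(t))$ are i.i.d. over time. So are the matrices $\mathbf G(t)$, which are independent of $\mathbf H^n$. After use $t$, the tuple $\mathbf H(t)$ becomes public. Only the eavesdropper ever learns $\mathbf G(t)$.

**Definition 1.** In a length-$n$ protocol, each legitimate terminal has independent private randomness. The terminals may exchange any finite number of public messages before, between and after the channel uses. Each message and each input is a function of its author's private view and the current public record. The inputs satisfy $\sum_t\mathbb E|X(t)|^2\le nP$.

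Let $T$ be the final public record, including $\mathbf H^n$. The sender outputs a key $S\in\{1,\dots,2^{nR}\}$ and receiver $k$ outputs $\hat S_k$. The rate $R$ is achievable if, for every $\varepsilon>0$ and arbitrarily large $n$, some protocol satisfies

$$\Pr(\hat S_k\ne S)\le\varepsilon\ \text{ for all }k,\qquad H(S\,|\,T,\mathbf G^n,Z^n)\ge n(R-\varepsilon).$$

The group key capacity $C_K(P)$ is the supremum of achievable rates.

## III. General Bounds

### A. Main Results

The first lemma is a form of the standard converse argument of [1], [13]. Let $\Gamma_k$ consist of the private randomness and the outputs of receiver $k$.

**Lemma 1 (Upper Bound).** Let $\Omega(t)$ be a function of $(X(t),\mathbf H(t),\mathbf G(t),\xi_e(t))$, and let $J$ be a function of $(X^n,T)$. Then

$$I(S;\Gamma_k\,|\,T,\Omega^n,J)\le\sum_{t=1}^n\big(h(Y_k(t)\,|\,\Omega(t),\mathbf H(t))-h(\xi_k(t))\big).$$

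The second lemma adapts the coding scheme of [11] to key agreement. Its components need not be independent.

**Lemma 2 (Lower Bound).** Suppose that the sender, the receivers and the eavesdropper observe a memoryless source $(X,Y_1,\dots,Y_K,Z)$, with any public state included in every observation. Let $U_1,\dots,U_M$ be finite-valued functions of $X$. Then one public message from the sender achieves every key rate below

$$R^-=\min_k\sum_{j=1}^M\big\{H(U_j\,|\,U_1,\dots,U_{j-1},Z)-H(U_j\,|\,Y_k)\big\}^+.$$

### B. Upper Bound

Let $A$ be the current joint view of the sender and all receivers other than $k$. Let $\Pi$ be the current public record, with $\mathbf H^n$ included from the start and $\Omega(t)$ inserted just before the outputs of use $t$. We follow $I(A;\Gamma_k|\Pi)$ through the protocol. Initially it is zero.

Adding to $\Pi$ a function of $(A,\Pi)$ and fresh randomness cannot increase this quantity. Neither can adding a function of $(\Gamma_k,\Pi)$. This covers the public messages, the $\Omega(t)$, and a final announcement of $J$.

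The outputs of the other receivers are generated from $(A,\Pi)$ and fresh noise, so appending them to $A$ changes nothing. Appending $Y_k(t)$ to $\Gamma_k$ adds

$$I(A;Y_k(t)\,|\,\Gamma_k,\Pi)\le h(Y_k(t)\,|\,\Omega(t),\mathbf H(t))-h(\xi_k(t)).$$

At the end $S$ is a function of $(A,\Pi)$, and Lemma 1 follows. ∎

### C. Lower Bound

Write $\rho_j=H(U_j|U_1,\dots,U_{j-1},Z)$. Fix $\delta>0$ and $R<R^--2M\delta$, and let $r_j=\lfloor n\{\rho_j-\delta\}^+\rfloor$.

*1) Codebook Generation:* For each $j$, draw a uniformly random map $f_j$ from sequences $u_j^n$ to $r_j$-bit strings. For each $j$ and each key value $s$, draw a uniform $r_j$-bit string $c_j(s)$. All draws are independent.

*2) Encoding:* The sender chooses $S$ uniformly and publishes $F_j=f_j(U_j^n)\oplus c_j(S)$ for every $j$.

*3) Decoding:* Receiver $k$ uses only the indices $j$ with $\rho_j>H(U_j|Y_k)$. For each of them it forms the list

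$$\mathcal L_j=\{u^n:\ p(u^n|Y_k^n)\ge2^{-n(H(U_j|Y_k)+\delta)}\}.$$

It outputs the unique $s$ such that $F_j\oplus c_j(s)\in f_j(\mathcal L_j)$ for all these $j$.

*4) Error Probability:* By the law of large numbers, $U_j^n\in\mathcal L_j$ with probability tending to one. For $s\ne S$, the strings $c_j(s)$ are uniform and independent of each other, of the lists and of the $F_j$. Since $|\mathcal L_j|\le2^{n(H(U_j|Y_k)+\delta)}$, a given wrong $s$ is accepted with probability at most $2^{-n(R^--2M\delta)+M}$. A union bound over $s$ finishes the estimate.

*5) Secrecy Analysis:* By privacy amplification [2], $f_j(U_j^n)$ is within total variation $o(1)$ of a uniform string independent of $(U_1^n,\dots,U_{j-1}^n,Z^n)$ and the code. Applying this for $j=M,\dots,1$ shows that the $M$ pads are jointly within $o(1)$ of uniform and independent of $Z^n$ and the code. Hence the equivocation of $S$ is $nR-o(n)$. Some fixed code satisfies both requirements, which proves Lemma 2. ∎

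## IV. Multi-Antenna Channels

In this section the entries of all channel matrices are i.i.d. $\mathcal{CN}(0,1)$. We put $D=\{N-m_e\}^+$.

### A. Main Results

**Definition 2.** A vector $(v,d_1,\dots,d_K)$ of nonnegative integers is a *feasible profile* if the following holds. For every choice of subspaces $\mathcal R_k\subseteq\mathbb C^N$ with $\dim\mathcal R_k=m_k$, some subspace $\mathcal V$ of dimension $v$ satisfies $\dim(\mathcal V\cap\mathcal R_k)\ge d_k$ for all $k$. The finite set of feasible profiles is denoted by $\mathcal A$.

Let $d^*$ be the value of the linear program

$$d^*=\max_{\phi}\ \min_k\sum_{a\in\mathcal A}\phi_a\,d_k(a)\quad\text{subject to}\quad\sum_{a\in\mathcal A}\phi_a\,v(a)\le D,\tag{1}$$

where $\phi$ ranges over probability vectors on $\mathcal A$.

**Theorem 1.** For all $K$, $N$, $m_1,\dots,m_K$ and $m_e$,

$$\lim_{P\to\infty}\frac{C_K(P)}{\log P}=d^*.$$

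The limit is achieved with one public message from the sender. It does not increase if $\mathbf H^n$ is made public before transmission begins.

**Corollary 1.** Suppose that $m_k=m$ for all $k$.

(a) If $Km\le N$, then $d^*=\min\{m,D/K\}$.

(b) If $K\ge N/\gcd(N,m)$, then $d^*=mD/N$.

In particular, for single-antenna receivers, $d^*=\min\{1,\,D/\min\{K,N\}\}$ for every $K$.

The pairwise bound has $\min\{m,D\}$ degrees of freedom. In case (b) it is strictly loose whenever $m<N$ and $D>0$. Already for $N=K=2$ and $m=m_e=1$ it gives $1$, whereas $d^*=1/2$.

*Remark 1.* The set $\mathcal A$ is computable from the antenna numbers. The condition $\dim(\mathcal V\cap\mathcal R_k)\ge d_k$ defines a Schubert variety. A profile is feasible exactly when the product of the $K$ Schubert classes is nonzero, which the Littlewood–Richardson rule decides [7]. We do not use this below.

### B. Upper Bound

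We may assume $m_e\le N$, since removing antennas from the eavesdropper cannot lower the capacity. We allow the protocol to depend on $\mathbf H^n$ from the start.

The proof has two steps. First we find a coarse description $J$ of the input that the eavesdropper can essentially decode. We show that, even given $J$ and the key, the input must retain enough entropy to fill all her antennas. Then we show that this residual entropy necessarily occupies part of the receivers' signal spaces.

From now on $\mathcal R_k$ is the row space of $\mathbf H_k$.

**Fact 1.** Almost surely, $(\dim\mathcal V,\dim(\mathcal V\cap\mathcal R_1),\dots,\dim(\mathcal V\cap\mathcal R_K))\in\mathcal A$ for every subspace $\mathcal V$.

Indeed, the tuples $(\mathcal R_k)$ that admit a given profile form the projection of a projective variety. They are therefore Zariski closed in a product of Grassmannians. If the profile is not feasible, this closed set is proper and has measure zero.

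**Fact 2.** A Gaussian-integer vector of dimension $m$ and second moment $\sigma^2$ has entropy at most $m\log(1+\sigma^2)+c$, where $c$ depends only on $m$.

This is the maximum-entropy bound, applied after adding a uniform dither.

Fix a protocol as in Definition 1, with $\varepsilon\le1$ and $\varepsilon R\le1$, and let $P$ be large. Below, $c$ denotes constants and $\gamma$ denotes quantities that are $O(\log\log P)$. Both may change from line to line, and neither depends on $n$ or on the protocol. Define

$$\bar X(t)=[X(t)],\qquad\bar Y_k(t)=[\mathbf H_k(t)\bar X(t)],\qquad\bar Z(t)=[\mathbf G(t)\bar X(t)].$$

Note that $\mathbf G^n$ is independent of $(X^n,T,S)$.

For an integer $b\ge0$, partition $\mathbb C^N=\mathbb R^{2N}$ into the half-open dyadic cubes of side $2^b$.

**Lemma 3.** There are integers $B_1,\dots,B_n\ge0$, functions of $(\bar X^n,T)$, with the following properties. Let $J$ list, for each $t$, the value $B_t$ and the cube of side $2^{B_t}$ that contains $\bar X(t)$. Let $\beta=\frac2n\sum_t\mathbb E B_t$. Then

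$$\beta\le\log P+\gamma,\qquad I(S;T,J)\le n\gamma,\qquad H(\bar X^n|T,J,S)\ge nm_e\beta-n\gamma.$$

*Proof.* Condition on $T$, and let $p$ be the conditional law of $\bar X^n$. For $\mathbf b=(b_1,\dots,b_n)$ put

$$|\mathbf b|=\sum_tb_t,\qquad w(\mathbf b)=\prod_t\frac1{(b_t+1)(b_t+2)},$$

so that $\sum_{\mathbf b}w(\mathbf b)=1$. Each cube has $9^N$ neighbors, counting itself. Let $p_{\mathbf b}(x^n)$ be the probability that, for every $t$, $\bar X(t)$ lies in a neighbor of the cube of side $2^{b_t}$ containing $x(t)$.

Take Gaussian-integer vectors $x,x'$. Let $b\ge0$ be the least integer such that all real coordinates of $x-x'$ have magnitude at most $2^b$. Then $x$ and $x'$ lie in neighboring cubes of side $2^b$. The entries of $\mathbf G(x-x')$ are i.i.d. $\mathcal{CN}(0,|x-x'|^2)$. If $b\ge1$, then $|x-x'|>2^{b-1}$, and so

$$\Pr([\mathbf Gx]=[\mathbf Gx'])\le\Big(\frac4{\pi|x-x'|^2}\Big)^{m_e}\le6^{m_e}2^{-2m_eb}.$$

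The last bound also holds for $b=0$.

Given $T$ and $\mathbf G^n$, the probability of the observed $\bar Z^n$ is the total mass of the inputs that collide with $\bar X^n$. Averaging this mass over $\mathbf G^n$ by Jensen's inequality, as in [6], gives

$$
\begin{aligned}
H(\bar Z^n|T,\mathbf G^n)&\ge-\mathbb E\log\sum_{\mathbf b}2^{-2m_e|\mathbf b|}p_{\mathbf b}(\bar X^n)-cn\\
&\ge-\mathbb E\log\max_{\mathbf b}\frac{2^{-2m_e|\mathbf b|}\,p_{\mathbf b}(\bar X^n)}{w(\mathbf b)}-cn.
\end{aligned}\tag{2}
$$

The maximum is attained, because $2^{-2m_e|\mathbf b|}/w(\mathbf b)\to0$ as $|\mathbf b|\to\infty$. Let $\mathbf B=(B_1,\dots,B_n)$ be the first maximizer in a fixed enumeration. Comparison with $\mathbf b=0$ gives $2m_e|\mathbf B|+\log w(\mathbf B)\le-\log p(\bar X^n)$. The right side has finite mean by Fact 2, so $\beta<\infty$.

Viewed as a function of $\mathbf b$ and of the $n$ cubes, $w(\mathbf b)9^{-Nn}p_{\mathbf b}$ is a probability mass function. Therefore

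$$H(J|T)\le-\mathbb E\log p_{\mathbf B}(\bar X^n)-\mathbb E\log w(\mathbf B)+cn.$$

By concavity, $-\mathbb E\log w(\mathbf B)\le2n\log(2+\beta)$. Substituting in (2),

$$H(\bar Z^n|T,\mathbf G^n)\ge H(J|T)+nm_e\beta-4n\log(2+\beta)-cn.\tag{3}$$

By Fact 2, the left side is at most $nm_e\log P+cn$. Hence $\beta=O(\log P)$, and then $\beta\le\log P+\gamma$. This is the first claim.

Since $\mathbf G^n$ is independent of $(J,T)$,

$$H(\bar Z^n|T,\mathbf G^n)=H(J|T)-H(J|T,\mathbf G^n,\bar Z^n)+H(\bar Z^n|T,\mathbf G^n,J).$$

Together with (3), this yields

$$H(\bar Z^n|T,\mathbf G^n,J)\ge nm_e\beta+H(J|T,\mathbf G^n,\bar Z^n)-n\gamma.\tag{4}$$

Given $J$ and $\mathbf G(t)$, the vector $\bar Z(t)$ takes at most $\big(c(1+\|\mathbf G(t)\|)2^{B_t}\big)^{2m_e}$ values. The left side of (4) is thus at most $nm_e\beta+cn$, and so $H(J|T,\mathbf G^n,\bar Z^n)\le n\gamma$.

The difference $\bar Z(t)-[Z(t)]$ has bounded second moment, so $H(\bar Z^n|Z^n)\le cn$ by Fact 2. The secrecy requirement now gives

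$$I(S;T,\mathbf G^n,\bar Z^n,J)\le I(S;T,\mathbf G^n,Z^n)+H(\bar Z^n|Z^n)+H(J|T,\mathbf G^n,\bar Z^n)\le n\gamma.\tag{5}$$

This implies the second claim. Finally, by (4) and (5),

$$H(\bar X^n|T,J,S)\ge H(\bar Z^n|T,\mathbf G^n,J,S)\ge H(\bar Z^n|T,\mathbf G^n,J)-n\gamma\ge nm_e\beta-n\gamma.\qquad∎$$

The second step uses an entropy form of the inequalities in [3], [12]. A proof is given in the Appendix.

**Lemma 4.** Fix linear maps $\mathbf H_k$ on $\mathbb C^N$ and numbers $q_k\ge0$. Suppose that $\dim\mathcal W-\sum_kq_k\dim\mathbf H_k\mathcal W\le\kappa$ for every subspace $\mathcal W$. Then there is a constant $c$ such that every random vector $X$ supported in a ball of radius $\varrho\ge1$ satisfies

$$H([X])\le\sum_kq_kH([\mathbf H_kX])+2\kappa\log\varrho+c.$$

By linear programming duality, there are a probability vector $(p_k)$ and a number $\lambda\ge0$ with

$$d^*=\lambda D+\mu,\qquad\mu=\max_{a\in\mathcal A}\Big(\sum_kp_kd_k(a)-\lambda v(a)\Big).$$

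Put $\bar m=\sum_kp_km_k$ and $\kappa=\lambda N-\bar m+\mu$.

If $\mathcal V$ is the annihilator of $\mathcal W$, then $\dim\mathcal V=N-\dim\mathcal W$ and $\dim\mathbf H_k\mathcal W=m_k-\dim(\mathcal V\cap\mathcal R_k)$. By Fact 1, almost surely

$$\lambda\dim\mathcal W-\sum_kp_k\dim\mathbf H_k\mathcal W\le\kappa\quad\text{for all }\mathcal W.$$

In particular $\kappa\ge0$. Apply Lemma 4 with $q_k=p_k/\lambda$. For every Gaussian-integer random vector $\bar X$ in a cube of side $2^b$, we obtain

$$\lambda H(\bar X)\le\sum_kp_kH([\mathbf H_k\bar X])+2\kappa b+c(\mathbf H).\tag{6}$$

For $\lambda=0$ this is trivial.

The least admissible $c(\mathbf H)$ is almost surely finite. It is measurable, being a supremum over countably many cubes and rational distributions. Fix $\delta>0$ and choose $c_0\ge0$ with $\Pr(c(\mathbf H)>c_0)\le\delta$. From here on, $c$ and $\gamma$ may depend on $\delta$.

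Expand $H(\bar X^n|T,J,S)$ by the chain rule. When $c(\mathbf H(t))\le c_0$, apply (6) conditionally on $(T,J,S,\bar X^{t-1})$. The complementary events contribute at most $n\delta N\log P+cn$ in total, by Fact 2 and concavity. Since $\bar Y_k^{t-1}$ is a function of $(T,\bar X^{t-1})$, we get

$$\lambda H(\bar X^n|T,J,S)\le\sum_kp_kH(\bar Y_k^n|T,J,S)+n\kappa\beta+n\lambda\delta N\log P+cn.\tag{7}$$

Counting values, as we did for $\bar Z$, gives

$$H(\bar Y_k^n|T,J)\le nm_k\beta+cn.\tag{8}$$

Next apply Lemma 1 with $\Omega(t)=\bar Y_k(t)$. The difference $Y_k(t)-\bar Y_k(t)$ has bounded second moment, so $I(S;\Gamma_k|T,J,\bar Y_k^n)\le cn$. With Fano's inequality and Lemma 3, this gives for each $k$

$$nR\le I(S;T,J)+I(S;\bar Y_k^n|T,J)+cn\le H(\bar Y_k^n|T,J)-H(\bar Y_k^n|T,J,S)+n\gamma.$$

Average with the weights $p_k$, and use (7), (8) and Lemma 3:

$$R\le(\bar m+\kappa-\lambda m_e)\beta+\lambda\delta N\log P+\gamma.$$

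The coefficient of $\beta$ is $\lambda D+\mu=d^*\ge0$, and $\beta\le\log P+\gamma$. Letting $P\to\infty$ and then $\delta\to0$ proves the upper bound in Theorem 1.

### C. Lower Bound

Assume $D>0$. The sender transmits i.i.d. $\mathcal{CN}(0,\frac PNI)$ vectors. Afterwards she groups channel uses in which all the receivers had nearly the same channels. From each group she selects linear functions of the inputs that overlap with what every receiver has seen, and reveal only a bounded number of bits to the eavesdropper.

*1) State Decomposition:* Fix a compact set of full-rank tuples $\mathbf H$ with probability at least $1-\delta$. Partition it into finitely many cells of diameter at most $P^{-1/2}$. The channel uses whose state lies in one cell form a class. We treat each class separately. Fix a representative $(\mathbf H_k^\circ)$ of the cell, with row spaces $\mathcal R_k^\circ$.

*2) Choice of Subspaces:* The program (1) has a rational optimal solution, say with denominator $L$. Hence there are subspaces $\mathcal V_0,\dots,\mathcal V_{L-1}$ of row vectors with

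$$\sum_j\dim\mathcal V_j\le DL,\qquad\sum_j\dim(\mathcal V_j\cap\mathcal R_k^\circ)\ge Ld^*\quad\text{for all }k.\tag{9}$$

Replace any two incomparable subspaces by their sum and their intersection. This preserves the first sum in (9), does not decrease the others, and strictly increases $\sum_j(\dim\mathcal V_j)^2$. We may therefore assume $\mathcal V_0\supseteq\dots\supseteq\mathcal V_{L-1}$.

Choose an orthonormal basis $u_1,\dots,u_N$ and integers $0\le L_i\le L$ such that $\mathcal V_j=\operatorname{span}\{u_i:L_i>j\}$. Then $\sum_iL_i\le DL$.

Divide the class into blocks of $L$ uses, indexed by $t=0,\dots,L-1$. Let $\omega$ be a primitive $L$th root of unity, and define

$$\hat X(j)=L^{-1/2}\sum_t\omega^{jt}X(t),\qquad U=\big(u_i\hat X(j):\ 1\le i\le N,\ 0\le j<L_i\big).$$

*3) Information at the Receivers:* Receiver $k$ applies the same transform to its outputs. It obtains $\mathbf H_k^\circ\hat X(j)$ plus an error of bounded second moment, because $\|\mathbf H_k(t)-\mathbf H_k^\circ\|\le P^{-1/2}$.

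Take an orthonormal basis of each $\mathcal V_j\cap\mathcal R_k^\circ$. Each basis vector $z$ equals $a\mathbf H_k^\circ$ for a row vector $a$ whose norm is bounded uniformly on the compact set. The receiver can thus estimate $z\hat X(j)$ with bounded mean square error. These variables are i.i.d. $\mathcal{CN}(0,P/N)$ and are functions of $U$. By (9) there are at least $Ld^*$ of them. Writing $Y_k$ for the outputs of the block, we get

$$I(U;Y_k\,|\,\text{states})\ge Ld^*\log P-c.\tag{10}$$

*4) Secrecy Analysis:* Let $\tilde{\mathbf G}$ be the block-diagonal matrix with blocks $\mathbf G(0),\dots,\mathbf G(L-1)$. Let $\mathbf Q$ be the orthogonal projection of $\mathbb C^{NL}$ onto the kernel of the map $X\mapsto U$. Removing the eavesdropper's noise gives

$$I(U;Z\,|\,\tilde{\mathbf G})\le\mathbb E\log\det(\tilde{\mathbf G}\tilde{\mathbf G}^*)-\mathbb E\log\det(\tilde{\mathbf G}\mathbf Q\tilde{\mathbf G}^*).\tag{11}$$

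The right side does not depend on $P$. By unitary invariance it does not depend on the basis $(u_i)$ either, and only finitely many vectors $(L_i)$ can occur.

The last determinant is a polynomial in the real and imaginary parts of the gains. A nonzero polynomial in Gaussian variables has an integrable logarithm [4]. To bound (11) by a constant, it therefore suffices to find one $\tilde{\mathbf G}$ for which this determinant is nonzero.

Write each index $i$ consecutively $L_i$ times, and deal the resulting list cyclically to $t=0,\dots,L-1$. No $t$ receives an index twice, and none receives more than $D$ indices. Enlarge its share to a set $I_t$ of exactly $D$ indices. Let $\mathbf G(t)$ have the rows $u_i$, $i\notin I_t$.

Consider any linear combination of the entries of $U$. Its coefficient on $u_iX(t)$ is a polynomial in $\omega^t$ of degree less than $L_i$. If the combination also lies in the row space of $\tilde{\mathbf G}$, this polynomial vanishes whenever $i\in I_t$. It then has at least $L_i$ distinct roots, and so is zero. Thus the two spaces of functionals meet only in zero, and the determinant is nonzero.

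*5) Key Extraction:* The blocks of a class are i.i.d. Apply Lemma 2 with $M=1$ to a sufficiently fine finite quantization of $U$. By (10) and (11), we obtain $Ld^*\log P-c$ key bits per block. Given $\mathbf H^n$, the classes are independent, so their keys can be concatenated. Hence

$$C_K(P)\ge(1-\delta)\,d^*\log P-c.$$

Letting $P\to\infty$ and then $\delta\to0$ completes the proof of Theorem 1. ∎

### D. Proof of Corollary 1

(a) We may choose the $\mathcal R_k$ linearly independent, so every feasible profile has $\sum_kd_k\le v$. Also $d_k\le m$. Conversely, $(Km,m,\dots,m)$ and the zero profile are feasible. Mixing these two attains $\min\{m,D/K\}$.

(b) Mixing $(N,m,\dots,m)$ with the zero profile attains $mD/N$.

For the other direction, let $g=\gcd(N,m)$. Let $\mathcal R_1,\dots,\mathcal R_{N/g}$ be spanned by successive windows of $m$ coordinates, taken cyclically. Each coordinate lies in $m/g$ windows.

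Call a coordinate a pivot of $\mathcal V$ if it is the first nonzero coordinate of some vector in $\mathcal V$. There are $\dim\mathcal V$ pivots, and each pivot of $\mathcal V\cap\mathcal R_k$ is a pivot of $\mathcal V$ in window $k$. Hence every feasible profile has $\sum_{k\le N/g}d_k\le(m/g)v$. Averaging over these receivers gives $d^*\le mD/N$. ∎

### E. Discussion

Between the two cases of Corollary 1, other subspaces can be optimal. Take $N=5$, $m=2$, $K=3$ and $m_e=3$, so that $D=2$.

Three generic planes in $\mathbb C^5$ contain nonzero vectors with $r_1+r_2+r_3=0$. The span of these vectors gives the profile $(2,1,1,1)$, so $d^*\ge1$.

For the reverse inequality, work in $\mathbb C^2\oplus\mathbb C^3$. Let $\mathcal R_k$ be the sum of the $k$th of three distinct lines in $\mathbb C^2$ and the $k$th axis of $\mathbb C^3$. Treating $\mathcal V\cap\mathbb C^2$ and the projection of $\mathcal V$ on $\mathbb C^3$ separately gives $\sum_kd_k\le\frac32v$.

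Hence $d^*=1$. The two mixtures used in Corollary 1 would give $2/3$ and $4/5$, and the pairwise bound is $2$.

## V. Single-Antenna Channels

We now take $N=m_k=m_e=1$, and write $H_k$ and $G$ for the scalar gains. Their distributions are arbitrary, and the receivers' gains may depend on each other.

### A. Main Results

Assume that the pairwise bound

$$R^+(P)=\min_k\mathbb E\log\Big(1+\frac{|H_k|^2P}{1+|G|^2P}\Big)$$

is finite.

**Theorem 2.** For every $K$ and every $P>0$,

$$R^+(P)-5.3\le C_K(P)\le R^+(P).$$

Moreover, suppose that all the $H_k$ have one fixed marginal law, not concentrated at zero. Then $C_K(P)$ is bounded below by a positive number independent of $K$.

The upper bound is known [17]. The last assertion holds even without fading and with an eavesdropper stronger than every receiver, where no secrecy is possible without discussion.

### B. Upper Bound

Apply Lemma 1 with $\Omega(t)=(G(t),Z(t))$ and a constant $J$. The input $X(t)$ is independent of the gains at time $t$. Estimating $Y_k(t)$ linearly from $Z(t)$ bounds the $t$th term by

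$$\mathbb E\log\Big(1+\frac{|H_k|^2P_t}{1+|G|^2P_t}\Big),\qquad P_t=\mathbb E|X(t)|^2.$$

This is concave and increasing in $P_t$. Fano's inequality and the secrecy requirement give $C_K(P)\le R^+(P)$.

### C. Achievability Scheme

Let the real and imaginary parts of $X$ be independent copies of $\sqrt{6P}(\theta-\frac12)$, with $\theta$ uniform on $[0,1)$. After removing the phase and rescaling, receiver $k$ sees each $\theta$ in Gaussian noise of variance $\sigma_k^2=1/(12|H_k|^2P)$.

Let $g_1,g_2,\dots$ be the Gray-code digits of $\theta$. The first $\ell$ digits identify the dyadic interval of length $2^{-\ell}$ containing $\theta$. The digit $g_l$ changes value at $2^{l-1}$ points. Define

$$\ell_k=\big\{\lceil\tfrac12\log(|H_k|^2P)\rceil\big\}^+,$$

truncated at a level $\ell_{\max}$ that will tend to infinity.

We apply Lemma 2 with one component for each value $s$ of $(\ell_1,\dots,\ell_K)$, each of the two real dimensions, and each $l\le\ell_{\max}$. The component equals $g_l$ when the state is $s$, and is constant otherwise. For each state and dimension, the digits are ordered by increasing $l$. For receiver $k$ we keep only the terms with $l\le\ell_k$.

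Given $\ell_k=\ell$, the eavesdropper's terms in one real dimension add up to

$$H(g_1,\dots,g_\ell\,|\,Z,G)\ge\mathbb E\big\{\ell-\tfrac12\log(1+|G|^2P)\big\}^+.$$

The receiver can guess $g_l$ by reading that digit from its noisy observation. It errs only if the noise carries $\theta$ across one of the $2^{l-1}$ change points. For $1\le l\le\ell_k$ we have $2^{\ell_k}\sigma_k\le1/\sqrt3$, so the error probability is at most

$$2^{l-1}\sigma_k\sqrt{2/\pi}\le p_0\,2^{-(\ell_k-l)},\qquad p_0=0.2304.$$

By Fano's inequality and $h_b(p)\le p\log(e/p)$, the receiver's terms add up to at most

$$\sum_{i\ge0}h_b(p_02^{-i})\le2p_0\big(1+\log(e/p_0)\big)<2.11.$$

Adding the two dimensions and letting $\ell_{\max}\to\infty$ gives

$$C_K(P)\ge\min_k\mathbb E\Big\{\log\frac{|H_k|^2P}{1+|G|^2P}\Big\}^+-4.22\ge R^+(P)-5.22,$$

because $\log(1+x)\le1+\{\log x\}^+$.

For the last assertion we combine Lemma 2 with the announcement of reliabilities, an idea used for one receiver in [13], [14]. Send $X=\pm\sqrt P$ with equal probabilities. Let $\Lambda_k$ be the natural log-likelihood ratio at receiver $k$. Each receiver announces whether $|\Lambda_k|>\tau$. By sign symmetry, these flags and the gains $H_k$ are jointly independent of $(X,Z,G)$.

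Use one component for each pattern of flags, equal to $X$ on that pattern and constant otherwise. Whenever its own flag is set, a receiver guesses $X$ with error probability at most $1/(1+e^\tau)$. Lemma 2 therefore gives

$$C_K(P)\ge\Pr(|\Lambda_1|>\tau)\Big(H(X|Z,G)-h_b\big(\tfrac1{1+e^\tau}\big)\Big).$$

The right side does not depend on $K$. Its first factor is positive for every $\tau$, and its second is positive for large $\tau$. ∎

*Remark 2.* The lower bound $R^+(P)-5.3$ does not need the gains to be public, since each receiver can announce its own $\ell_k$. It also holds when the gains are constant over blocks, as in [17]. One runs a separate protocol on each position within the block, and these protocols are independent given the gains.

## VI. Conclusion

We determined the degrees of freedom of group key agreement over multi-antenna Rayleigh fading channels, for any number of receivers. Interaction and advance knowledge of the receivers' channels do not increase them. With equal antenna numbers at the receivers, enlarging the group beyond $N$ receivers does not decrease them. The pairwise bound can be loose by a multiple of $\log P$ when the sender has several antennas. With one antenna, it is always within $5.3$ bits of capacity.

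Three questions remain. The first is the exact capacity at finite power, even for two single-antenna receivers. The second is whether the receivers can gain by keeping their channel matrices secret, which our converse in Section IV does not allow. The third concerns an eavesdropper whose matrix stays fixed over long blocks, as in the packet model of [16]. Lemma 3 uses the independence of her gains from one symbol to the next.

## Appendix: Proof of Lemma 4

We follow the induction on critical subspaces of [3]. Rounding in a subspace refers to any orthonormal basis of it.

We repeatedly use one observation. If $X'$ is within bounded distance of a fixed affine image of $X$, then $H([X']\,|\,[X])\le c$. The constant depends only on the dimensions, the distance and the norm of the linear part. In particular, translations and changes of orthonormal basis alter the entropies by at most a constant.

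We use induction on $N$. The admissible pairs $(q,\kappa)$ form a polyhedron in the nonnegative orthant of $\mathbb R^{K+1}$, since only finitely many distinct constraints occur. The desired inequality is affine in $(q,\kappa)$ and is preserved when any coordinate increases. It therefore suffices to prove it at each vertex.

*Case 1: no constraint with $0\ne\mathcal W\ne\mathbb C^N$ is tight.* A vertex needs $K+1$ tight constraints. They must come from $q_k\ge0$, $\mathcal W=0$ and $\mathcal W=\mathbb C^N$.

If all $q_k$ vanish, then $\kappa\ge N$, and the claim follows by counting lattice points. Otherwise exactly one $q_k$ is positive, $\kappa=0$, and $q_k\operatorname{rank}\mathbf H_k=N$. The constraint for $\mathcal W=\ker\mathbf H_k$ shows that $\mathbf H_k$ is injective. So $q_k=1$, and the observation gives the claim. This case includes $N=1$.

*Case 2: the constraint for some $0\ne\mathcal W\ne\mathbb C^N$ is tight.* Write $X=X'+X''$ with $X'\in\mathcal W^\perp$ and $X''\in\mathcal W$. Let $\mathbf H'_k$ be the restriction of $\mathbf H_k$ to $\mathcal W^\perp$, followed by the orthogonal projection onto $(\mathbf H_k\mathcal W)^\perp$. For $\mathcal W'\subseteq\mathcal W^\perp$,

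$$\dim\mathbf H'_k\mathcal W'=\dim\mathbf H_k(\mathcal W+\mathcal W')-\dim\mathbf H_k\mathcal W.$$

Hence $(q,0)$ is admissible for the maps $\mathbf H'_k$. Clearly $(q,\kappa)$ is admissible for the restrictions of the $\mathbf H_k$ to $\mathcal W$.

Put $A=[X']$ and $A_k=[\mathbf H'_kX']$. The induction hypothesis gives

$$H(A)\le\sum_kq_kH(A_k)+c,\qquad H([X'']|A)\le\sum_kq_kH([\mathbf H_kX'']\,|\,A)+2\kappa\log\varrho+c.$$

The vector $\mathbf H'_kX'$ is a linear image of $X'$ and also of $\mathbf H_kX$. Given $A$, the vector $\mathbf H_kX''$ is within bounded distance of a translate of $\mathbf H_kX$. The observation therefore yields, with $c$ changing from line to line,

$$
\begin{aligned}
H([\mathbf H_kX])&\ge H(A_k)+H([\mathbf H_kX]\,|\,A_k)-c\\
&\ge H(A_k)+H([\mathbf H_kX]\,|\,A)-c\\
&\ge H(A_k)+H([\mathbf H_kX'']\,|\,A)-c.
\end{aligned}
$$

It also yields $H([X])\le H(A)+H([X'']|A)+c$. Combining these inequalities proves the lemma. ∎
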